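\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{result}[theorem]{Result}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Kx}{K^{\times}}
\newcommand{\cA}{\mathcal{A}}
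\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}

\title[The Kasami cyclic-additive count without coprimality]
{The cyclic-additive count for the Kasami monomials without coprimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta_k$ be the image of the normalised derivative of the Kasami monomial
$x^{4^k-2^k+1}$ on the field with $2^n$ elements. For distinct nonzero $v_1,v_2$,
let $N_k(v_1,v_2)$ count the solutions of $v_1x+v_2y+(v_1+v_2)z=0$ in
$\Delta_k^3$. Nagy, McNeil and Vajda proved Carlet's conjecture that
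$N_k(v_1,v_2)=2^{2n-3}$ when $\gcd(k,n)=1$. We remove the coprimality hypothesis
and prove that
\[
 N_k(v_1,v_2)=N_{\gcd(k,n)}(v_1,v_2)
\]
for all $k$ and $n$. When $n/\gcd(k,n)$ is odd we give an exact formula for this
number in terms of a Dickson polynomial. We also determine all pairs $(n,k)$ for
which it is independent of the coefficients. The identity holds separately for
each triple of classes in a finer partition of the field, which is new even for
coprime $k$ and $n$. The proof uses Shintani descent to turn the count into a
twisted trace of a Hecke operator on rank-three bundles over the projective line.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Cyclic-additive counts}

Let $K$ be the field with $Q=2^n$ elements, $n\ge2$. Given $\Delta\subseteq K$
and distinct $v_1,v_2\in\Kx$, consider the number of solutions of
\begin{equation}\label{eq:line}
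 v_1x+v_2y+(v_1+v_2)z=0
\end{equation}
in $\Delta^3$. Carlet~\cite{Carlet} calls $\Delta$ a \emph{cyclic-additive
difference set with Singer-like parameters} if this number is always $2^{2n-3}$.
He met the condition while studying componentwise Walsh uniformity of APN power
functions. For any $\Delta$ with at least three elements, the number is
independent of $(v_1,v_2)$ exactly when the affine images of $\Delta$ form a
$3$-design~\cite{Tang}.

\subsection{The problem}

For $k\ge1$ put $d_k=4^k-2^k+1$ and
\[
 \delta_k(b)=(b+1)^{d_k}+b^{d_k}+1,\qquad \Delta_k=\delta_k(K).
\]
Let $N_k(v_1,v_2)$ be the number of solutions of \eqref{eq:line} in
$\Delta_k^3$. Nagy, McNeil and Vajda~\cite{NMV} proved Carlet's conjecture that
\begin{equation}\label{eq:NMV}
 N_k(v_1,v_2)=2^{2n-3}\qquad\text{if }\gcd(k,n)=1 .
\end{equation}
They show that every count is at least the average of all the counts, and
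equality follows. Without coprimality the count depends on the coefficients, as
we shall see, so neither the statement nor this argument carries over. We ask
which statement replaces \eqref{eq:NMV} for general $k$ and $n$.

\subsection{The result}

Let $D_e\in\F_2[X]$ be the Dickson polynomial defined by
$D_e(Z+Z^{-1})=Z^e+Z^{-e}$. We write $[\,\cdot\,]$ for $1$ or $0$ according as
the enclosed condition holds or fails.

\begin{theorem}[Main theorem]\label{thm:main}
Let $|K|=2^n$ with $n\ge2$, let $k\ge1$ be arbitrary, and put $s=\gcd(k,n)$.
\begin{enumerate}
\item For all distinct $v_1,v_2\in\Kx$,
\[
 N_k(v_1,v_2)=N_s(v_1,v_2).
\]
\item If $n/s$ is odd and $D=D_{4^s-1}$, then for all distinct $v_1,v_2\in\Kx$,
\begin{align*}
 8^sN_k(v_1,v_2)={}&\bigl|\{(x,y,z)\in K^3:
   v_1D(x)+v_2D(y)+(v_1+v_2)D(z)=0\}\bigr|\\
 &-2^n\,[\,v_2/v_1\notin\F_{2^s}\,].
\end{align*}
\item If $k<n$, then $N_k(v_1,v_2)$ is independent of $(v_1,v_2)$ if and only if
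$s=1$ or $(n,k)=(4,2)$. Its value is then $2^{2n-3}$ or $22$, respectively.
\end{enumerate}
\end{theorem}

Since $\Delta_1$ is the trace-zero hyperplane, \eqref{eq:NMV} is the case $s=1$
of part~(1). We deduce part~(1) from the stronger Theorem~\ref{thm:classes}.
There $K$ is partitioned according to conjugacy classes of $\PGL_2(\F_{2^s})$,
the set $\Delta_k$ is a union of parts, and $x,y,z$ may be confined to any three
parts. For instance, one may prescribe the numbers of roots of $X^{2^k+1}+jX+j$
for $j=x$, $y$ and $z$.

When $s>1$ and $n/s$ is even, we reduce the count to $k=s$ but do not give a
general formula for $N_s$.

\subsection{Outline of the proof}

The parameter $k$ matters only through the automorphism $\tau(x)=x^{2^k}$. We
must show that the count depends only on the group that $\tau$ generates.

\emph{Step 1 (Section~\ref{sec:defs}): norm classes.} The size of the fibre
$\delta_k^{-1}(j)$ is determined by the conjugacy class of the $\tau$-norm of an
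explicit $2\times2$ matrix.

\emph{Step 2 (Section~\ref{sec:walsh}): isolating $\tau$.} Shintani's character
identity gives the Walsh transform of every function of this class. Up to terms
independent of $\tau$, the count becomes
\[
 \sum_{u\in L}\cK(v\cdot u\cdot\tau u).
\]
Here $L$ is the set of coefficient triples and the kernel $\cK$ does not involve
$\tau$.

\emph{Step 3 (Sections~\ref{sec:induced}--\ref{sec:hecke}): a commutative
algebra.} We identify $L$ with the projective line minus three points. We then
construct commuting Hecke operators $h_u$, $u\in L$, and a positive functional
$\Phi$ with
\[
 \Phi(h_uh_w^*)=[u=w],\qquad \Phi(h_uh_vh_w)=\cK(uvw)+Q\,[u=v=w].
\]

\emph{Step 4 (Section~\ref{sec:traces}): comparing traces.} The difference of
the sums for two choices of $\tau$ is a difference of traces of weighted
permutation matrices. The permutations have no fixed points, so the difference is
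zero. For odd $n/s$ the comparison extends to $\tau=1$.

\emph{Step 5 (Section~\ref{sec:assembly}): conclusion.} Step~4 gives part~(1).
The comparison with $\tau=1$ and the character table of $\PGL_2$ give part~(2).
Part~(3) is a divisibility argument.

The Langlands correspondence is used only for part~(2).

\subsection{Relation to earlier work}

The closest result is \eqref{eq:NMV}. Before~\cite{NMV}, Nagy and Vajda~\cite{NV}
had settled $k\equiv\pm1,\pm2\pmod n$. Our proof uses neither \eqref{eq:NMV} nor
the Fermat cubic; the Hecke algebra takes over the role of its group law. The
double count in part~(3) is taken from~\cite{NV,NMV}.

The connection between $\delta_k$, the group $\PGL_2$ and the polynomials
$X^{2^k+1}+jX+j$ is well known; see Cohen--Matthews~\cite{CM},
Dillon--Dobbertin~\cite{DD} and Bluher~\cite{Bluher}, and see~\cite{BCC} for the
fibre sizes when $n/s$ is odd. Lemma~\ref{lem:fibres} restates it in the form we
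need. Lemma~\ref{lem:walsh} replaces the Dillon--Kashyap phase formula used
in~\cite{NMV}, and rests on Shintani~\cite{Shintani}. The Bessel value in
Lemma~\ref{lem:induced} is an instance of known formulas~\cite{CS,Zelingher}, and
Proposition~\ref{prop:triple} is a computation of Petersson--Kuznetsov type. The
idea that explicit Hecke kernels on a punctured projective line are the structure
constants of a commutative algebra is due to Kontsevich~\cite{Kontsevich}, for
rank two and four points. Kontsevich and Odesskii~\cite{KO} developed it further,
also in higher rank.

\section{Notation, definitions, and norm classes}\label{sec:defs}

Fix a divisor $s$ of $n$, and put
\[
 r=2^s,\qquad m=n/s,\qquad K_0=\F_r,\qquad \sigma(x)=x^r,\qquad \theta=\sigma^2 .
\]
As $k$ runs over the integers with $\gcd(k,n)=s$, the automorphism
$\tau(x)=x^{2^k}$ runs over the generators of the group $\langle\sigma\rangle$,
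which has order $m$. Let $\psi(x)=(-1)^{\Tr_{K/\F_2}(x)}$, and let $\mu_e$ be the
group of $e$-th roots of unity in $\overline K$.

\begin{definition}[Coefficient triples]
Let $\T=(\Kx)^3/\Kx$, with coordinatewise multiplication, and let
\[
 L=\{(u_1:u_2:u_3)\in\T: u_1+u_2+u_3=0\}.
\]
\end{definition}

The coefficients of \eqref{eq:line} form a point $v\in L$, and $\sigma v=v$ if
and only if $v_2/v_1\in K_0$.

Let $G=\PGL_2(K)\cong\SL_2(K)$ and $G_0=\PGL_2(K_0)$. We write
\[
 \sn(x)=\smat{1&x\\0&1},\quad \sd(a)=\smat{a&0\\0&1},\quad
 \sw=\smat{0&1\\1&0},\quad U=\{\sn(x):x\in K\}.
\]
We recall the character table of $G$; see~\cite{PS}. Besides the trivial and the
Steinberg representation, there is an irreducible representation
$\Pi_\chi\cong\Pi_{\chi^{-1}}$ for each nontrivial character $\chi$ of
$\mu_{Q-\epsilon}$, where $\epsilon=\pm1$. It is a principal series for
$\epsilon=1$ and cuspidal for $\epsilon=-1$. Its character is $Q+\epsilon$ at the
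identity and $\epsilon$ at involutions. At an element whose eigenvalues have
ratio $x\ne1$, it is $\epsilon(\chi(x)+\chi(x)^{-1})$ if $x\in\mu_{Q-\epsilon}$,
and $0$ otherwise. The Steinberg character vanishes at involutions. Every
nontrivial irreducible representation contains each nontrivial character of $U$
exactly once. All these characters are real, so the representations can be
realised over $\R$. The same facts hold for $G_0$.

Let $\tau$ generate $\langle\sigma\rangle$ and let $g\in G$. In
$G\rtimes\langle\sigma\rangle$, the \emph{norm}
$(g\tau)^m=g\,\tau(g)\cdots\tau^{m-1}(g)$ is $G$-conjugate to its image under
$\tau$. Nonidentity classes of $\SL_2$ in characteristic two are determined by
their traces. Hence the norm determines a unique conjugacy class of $G_0$.

\begin{definition}[Norm classes]
For $j\in\Kx$ put $g_j=\smat{j&1\\j&0}=\sn(1)\sw\sd(j)$, and let $c_\tau(j)$ be
the class of $(g_j\tau)^m$ in $G_0$. Put $c_\tau(0)=\star$, an extra symbol. Let
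$\mathcal C$ consist of $\star$ and the conjugacy classes of $G_0$.
\end{definition}

\begin{theorem}[Class form]\label{thm:classes}
For all $v\in L$ and $C_1,C_2,C_3\in\mathcal C$, the number
\[
 \bigl|\{x\in K^3: v_1x_1+v_2x_2+v_3x_3=0,\ c_\tau(x_i)=C_i\text{ for }i=1,2,3\}\bigr|
\]
is the same for all generators $\tau$ of $\langle\sigma\rangle$.
\end{theorem}

The next lemma connects this statement with the Kasami monomials.

\begin{lemma}[Fibres of the derivative]\label{lem:fibres}
Let $\gcd(k,n)=s$, $q=2^k$ and $\tau(x)=x^q$. Then $\delta_k^{-1}(0)=K_0$. For
$j\ne0$ and $c\in c_\tau(j)$,
\[
 |\delta_k^{-1}(j)|=
 \begin{cases}
  r,& m\text{ odd and $c$ is an involution},\\
  r^2-r,& m\text{ even and }c=1,\\
  2,& m\text{ even, }c\ne1\text{ and }c^{r+1}=1,\\
  0,&\text{otherwise.}
 \end{cases}
\]
The polynomial $X^{q+1}+jX+j$ has $r+1$ roots in $K$ if $c=1$. For $c\neq1$ it
has $1$, $2$ or $0$ roots according as the order of $c$ divides $2$, $r-1$ or
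$r+1$.
\end{lemma}

\begin{proof}
Expanding gives $(b^2+b)^q\delta_k(b)=(b^q+b)^{q+1}$. Together with
$\delta_k(0)=\delta_k(1)=0$, this determines the fibre over $0$.

For $j\ne0$, the element $\phi=g_j\tau$ acts on $\PP^1(K)$ by
$\xi\mapsto1+1/(j\xi^q)$. Its fixed points are the reciprocals of the roots of
$X^{q+1}+jX+j$. Neither $0$ nor $\infty$ has period two. So the points of exact
period two correspond to the ordered pairs $\xi\ne\eta$ in $\Kx$ with
\[
 (\eta+1)\xi^q=(\xi+1)\eta^q=1/j .
\]
Write $\eta=z\xi$ with $z\ne1$. The first equality becomes $\xi(z^q+z)=z^q+1$. It
is solvable exactly when $z\notin K_0$, and then determines $\xi$. The second
becomes
\[
 j=\frac{(z^q+z)^{q+1}}{z^q(z+1)^{q^2+1}}=\delta_k\Bigl(\frac1{z+1}\Bigr).
\]
Therefore $|\delta_k^{-1}(j)|=|\mathrm{Fix}(\phi^2)|-|\mathrm{Fix}(\phi)|$.

Using $G\cong\SL_2(K)$, regard $\phi$ as a semilinear map of $K^2$. If
$\phi^m=1$, it fixes $r+1$ lines by Galois descent. Otherwise every fixed line is
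an eigenline of $\phi^m$, and $\phi$ sends the $\lambda$-eigenline to the
$\tau(\lambda)$-eigenline. So $|\mathrm{Fix}(\phi)|$ is the number of distinct
eigenvalues of $c$ in $K_0$. The same reasoning applies to $\phi^2$, with $(c,K_0)$
replaced by $(c^2,K_0)$ for odd $m$ and by $(c,\F_{r^2})$ for even $m$.
Subtracting gives the table.
\end{proof}

\section{From Shintani descent to a kernel}\label{sec:walsh}

\subsection{The character identity}

We use the following theorem. It is stated in \cite{Shintani} for general linear
groups, and passes to $G$ because $\GL_2(K)=\Kx\times\SL_2(K)$.

\begin{result}[{Shintani \cite[Theorem 1]{Shintani}}]\label{res:shintani}
There is a bijection $\pi\mapsto\Pi$ from the irreducible characters of $G_0$ to
the $\sigma$-stable irreducible representations of $G$ with the following
property. There is an operator $I$ such that $I\Pi(g)I^{-1}=\Pi(\sigma g)$ and
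$\tr(\Pi(g)I)=\pi((g\sigma)^m)$ for all $g\in G$.
\end{result}

The trivial character corresponds to the trivial representation. Let $\pi\ne1$,
and realise $\Pi$ on a real inner product space. Choose a unit vector $W$ with
$\sn(x)W=\psi(x)W$. Then $W_u=\sd(u)^{-1}W$ satisfies $\sn(x)W_u=\psi(ux)W_u$,
and the $W_u$ with $u\in\Kx$ are an orthonormal basis of the orthogonal
complement of $\Pi^U$.

\begin{lemma}\label{lem:extension}
Letting $\sigma$ act by $I$ extends $\Pi$ to a real orthogonal representation of
$G\rtimes\langle\sigma\rangle$. Moreover:
\begin{enumerate}
\item $\sigma W=W$;
\item $\tr\Pi(g\tau)=\pi((g\tau)^m)$ for all $g\in G$ and all generators $\tau$;
\item $\theta$ acts trivially on $\Pi^U$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $I$ preserves the line through $W$, and acts on it by
\[
 \frac1Q\sum_{x\in K}\psi(x)\tr\bigl(\Pi(\sn(x))I\bigr)
 =\frac1r\sum_{y\in K_0}(-1)^{\Tr_{K_0/\F_2}(y)}\pi(\sn(y))=1 .
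\]
Hence $I(gW)=\sigma(g)W$ for all $g$. So $I$ is real and $I^m=1$. It is
orthogonal because the invariant inner product is unique up to a scalar. This
gives the extension and (1).

(2) Write $\tau=\sigma^e$ with $e$ prime to $m|G|$. Then $x\mapsto x^e$ is a
bijection $G\sigma\to G\tau$. Apply the cyclotomic automorphism
$\zeta\mapsto\zeta^e$ to the identity $\tr\Pi(x)=\pi(x^m)$.

(3) If $\Pi^U\ne0$, then $\Pi\otimes\C$ is the only nontrivial constituent of the
representation induced from a character $\chi$ of the Borel subgroup. Stability
gives $\chi\circ\sigma=\chi^{\pm1}$, so $F\mapsto F\circ\theta^{-1}$ acts on the
induced space. This operator fixes $W$ and all $U$-invariant functions, since
each of them is determined by its values at $1$ and $\sw$. By Schur's lemma it
agrees with $I^2$ on $\Pi$.
\end{proof}

\subsection{The Walsh transform}

Let $\Sigma$ be the set of generators of $\langle\sigma\rangle$, together with
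the identity when $m$ is odd. Each $\tau\in\Sigma$ is an odd power of $\sigma$.
The kernel of the endomorphism $u\mapsto u\cdot\tau u$ of $\Kx$ is fixed by
$\tau^2$. It is therefore trivial for odd $m$ and equal to $\mu_{r+1}$ for even
$m$. In particular, the image $H$ and the size of the fibres do not depend on
$\tau\in\Sigma$.

Extend each irreducible character $\pi$ of $G_0$ to $\mathcal C$ by
$\pi(\star)=\pi(\sn(1))$. We call these functions, together with the indicator
function of $\star$, the \emph{basic functions}. They span the real functions on
$\mathcal C$. For a basic function $\pi$ and a generator $\tau$, put
\[
 f_{\pi,\tau}(j)=\pi(c_\tau(j))\qquad(j\in K).
\]
If $\pi$ is a nontrivial character, Lemma~\ref{lem:extension}(2) gives
\begin{equation}\label{eq:f}
 f_{\pi,\tau}(0)=\pi(\sn(1)),\qquad f_{\pi,\tau}(j)=\tr\Pi(g_j\tau)\quad(j\ne0).
\end{equation}
We take \eqref{eq:f} as the definition for $\tau=1$, and we put
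\[
 J(a)=\langle\sd(a)\sw W,W\rangle,\qquad
 \kappa_\pi(a)=\sum_{y\in\Kx}\psi(y)J(a/y)\qquad(a\in\Kx).
\]
For the two remaining basic functions, $f_{\pi,\tau}$ is constant on $\Kx$ and
independent of $\tau$. We use the same function for $\tau=1$, and put
$\kappa_\pi=0$. Finally, let $\widehat f(\lambda)=\sum_{j\in K}f(j)\psi(\lambda j)$.

\begin{lemma}[Walsh formula]\label{lem:walsh}
Let $\pi$ be a basic function. Then $\widehat f_{\pi,\tau}(0)$ is independent of
$\tau\in\Sigma$. There is an $H$-invariant function $\gamma_\pi$ on $\Kx$ such
that, for all $\tau\in\Sigma$ and $\lambda\ne0$,
\[
 \widehat f_{\pi,\tau}(\lambda)
 =\sum_{u\in\Kx}\psi(u)\,(\kappa_\pi-\gamma_\pi)(\lambda\cdot u\cdot\tau u).
\]
\end{lemma}

\begin{proof}
Let $\pi$ be a nontrivial character. We have $\tau W_u=W_{\tau u}$ and
$\sw\sd(a)=\sd(a)^{-1}\sw$, so
$\langle g_j\tau W_u,W_u\rangle=\psi(u)J(u\cdot\tau u/j)$. Thus, for $j\neq0$,
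\begin{equation}\label{eq:kirillov}
 f_{\pi,\tau}(j)=\sum_{u\in\Kx}\psi(u)J(u\cdot\tau u/j)+\beta(j),
\end{equation}
where $\beta(j)$ is the trace of the compression of $\sw\sd(j)\tau$ to $\Pi^U$.
By Lemma~\ref{lem:extension}(3), $\beta$ is independent of $\tau$. Conjugation by
$\sd(u)$ replaces $j$ by $j/(u\cdot\tau u)$, so $\beta$ is $H$-invariant. For the
other basic functions, \eqref{eq:kirillov} holds with $J=0$ and $\beta$ constant.

Summing \eqref{eq:kirillov} gives
$\widehat f_{\pi,\tau}(0)=\pi(\star)+\sum_j\beta(j)-\sum_aJ(a)$. For
$\lambda\ne0$, the substitution $j=y/\lambda$ gives
\[
 \widehat f_{\pi,\tau}(\lambda)
 =\sum_{u\in\Kx}\psi(u)\kappa_\pi(\lambda\cdot u\cdot\tau u)+\gamma_\pi(\lambda),
 \qquad
 \gamma_\pi(\lambda)=\pi(\star)+\sum_{j\ne0}\beta(j)\psi(\lambda j).
\]
The function $\gamma_\pi$ is $H$-invariant and $\sum_{u\ne0}\psi(u)=-1$, which
gives the stated form.
\end{proof}

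\subsection{The kernel}

Fix basic functions $\pi_1,\pi_2,\pi_3$, and write $\kappa_i,\gamma_i$ for the
associated functions. For $v\in L$ and $x\in\T$ put
\[
 T_\tau(v)=\sum_{v_1j_1+v_2j_2+v_3j_3=0}\ \prod_{i=1}^3f_{\pi_i,\tau}(j_i),
 \qquad
 \cK(x)=\sum_{\lambda\in\Kx}\prod_{i=1}^3\kappa_i(\lambda x_i).
\]

\begin{proposition}\label{prop:reduction}
For each $v\in L$, the difference
$T_\tau(v)-\sum_{u\in L}\cK(v\cdot u\cdot\tau u)$ is independent of
$\tau\in\Sigma$.
\end{proposition}

\begin{proof}
Define $\cK'$ like $\cK$, with $\kappa_i-\gamma_i$ in place of $\kappa_i$.
Character orthogonality and Lemma~\ref{lem:walsh} give
\begin{align*}
 Q\,T_\tau(v)-\prod_i\widehat f_{\pi_i,\tau}(0)
 &=\sum_{u\in(\Kx)^3}\psi(u_1+u_2+u_3)\,\cK'(v\cdot u\cdot\tau u)\\
 &=Q\sum_{u\in L}\cK'(v\cdot u\cdot\tau u)-\sum_{u\in\T}\cK'(v\cdot u\cdot\tau u).
\end{align*}
In the second line we have summed over the scalar multiples of $u$. The product
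on the left is independent of $\tau$. So is the sum over $\T$, because $H$ is.

The function $\cK'-\cK$ is a sum of seven terms, each $H$-invariant in at least
one coordinate. Take a term that is invariant in the first coordinate, say, and
normalise $u_3=1$. The term then depends on $u$ only through $u_2\cdot\tau u_2$.
As $u$ runs over $L$, the element $u_2$ runs over $\Kx\setminus\{1\}$. The
multiset of values $u_2\cdot\tau u_2$ is thus $H$, taken with uniform
multiplicity, with one copy of $1$ removed. It does not depend on $\tau$.
\end{proof}

The kernel vanishes unless $\pi_1,\pi_2,\pi_3$ are all nontrivial characters. We
assume that they are until the end of Section~\ref{sec:traces}.

\section{An induced representation of \texorpdfstring{$\PGL_3$}{PGL3}}\label{sec:induced}

Let $\bG=\PGL_3(K)$, let $\bU$ be its upper unitriangular subgroup, and let
$x_{ab}(t)$ denote the elementary matrices. Let $\bP$ be the subgroup of block
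matrices $p=\smat{A&0\\ *&*}$ with $A\in\GL_2(K)$. Let $\Pi_i$ correspond to
$\pi_i$, and let $R_i$ be the space of functions $F\colon\bG\to\Pi_i$ with
$F(pg)=\Pi_i(A)F(g)$. We give it the inner product
$Q^{-2}\sum_{g\in\bP\backslash\bG}\langle F(g),F'(g)\rangle$. The group $\bG$
acts by right translation, and $\sigma$ acts by
$(\sigma F)(g)=\sigma(F(\sigma^{-1}g))$. This is a real orthogonal representation
of $\bG\rtimes\langle\sigma\rangle$.

For $\xi,\eta\in K$, let $R_i[\xi,\eta]$ be the subspace on which each $g\in\bU$
acts by $\psi_{\xi,\eta}(g)=\psi(\xi g_{12}+\eta g_{23})$.

\begin{lemma}\label{lem:induced}
\begin{enumerate}
\item If $\xi\eta\ne0$, then $R_i[\xi,\eta]$ is a line. The line $R_i[1,1]$ is
spanned by a unit vector $\bW_i$ fixed by $\sigma$.
\item If $\xi,\eta\in\{0,1\}$, then $\theta$ acts trivially on $R_i[\xi,\eta]$.
\item The Bessel function $B_i(g)=\langle g\bW_i,\bW_i\rangle$ satisfies
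\[
 B_i(C(a))=\kappa_i(a)/Q,\qquad\text{where }C(a)=\smat{0&0&a\\1&0&0\\0&1&0}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The three double cosets $\bP\backslash\bG/\bU$ are represented by the permutation
matrices $\omega_{ab}$, $a<b$, whose first two rows are the unit vectors
$e_a,e_b$. A function $F\in R_i[\xi,\eta]$ is determined by its values there.
Since $\omega_{ab}x_{ab}(t)=x_{12}(t)\omega_{ab}$, the element $\sn(t)$ acts on
$F(\omega_{12})$, $F(\omega_{13})$, $F(\omega_{23})$ by $\psi(\xi t)$, $1$,
$\psi(\eta t)$, respectively. Now (2) follows from
Lemma~\ref{lem:extension}(1) and~(3).

The matrix $\omega_{13}$ conjugates $x_{23}(t)$ into the unipotent radical of
$\bP$, and $\omega_{23}$ does the same to $x_{12}(t)$. So if $\xi\eta\ne0$, then
$F$ is supported on $\bP\bU$, and $F(1)$ is an arbitrary multiple of $W_\xi$.
This proves (1), with $\bW_i(1)=W$.

Explicitly, let $(A\mid b)$ be the first two rows of $g$. Then
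$\bW_i(g)=\psi((A^{-1}b)_2)\Pi_i(A)W$ if $A$ is invertible, and $\bW_i(g)=0$
otherwise. The cosets in the support are represented by $y=x_{13}(x)x_{23}(z)$,
and $\bW_i(y)=\psi(z)W$. For $yC(a)$ we have $A=\smat{0&x\\1&z}$ and
$b=\smat{a\\0}$. If $x\ne0$, then $A=\sd(x)\sw\sn(z)$ and $(A^{-1}b)_2=a/x$.
Hence
\[
 B_i(C(a))=Q^{-2}\sum_{x\ne0}\sum_{z\in K}\psi(a/x)J(x)=\kappa_i(a)/Q.\qedhere
\]
\end{proof}

The function $B_i$ transforms by $\psi_{1,1}$ under left and right multiplication
by $\bU$. Consequently
\begin{equation}\label{eq:vanish}
 B_i(g)=0\quad\text{if some $x\in\bU$ has $gxg^{-1}\in\bU$ and }
 \psi_{1,1}(gxg^{-1})\ne\psi_{1,1}(x).
\end{equation}

\begin{lemma}\label{lem:cuspidal}
Let $\bU'$ be the unipotent radical of one of the two maximal parabolic subgroups
containing $\bU$, and identify its Levi factor with $\GL_2(K)$. Let $S_i$ be the
cuspidal part of the $\GL_2(K)$-module $R_i^{\bU'}$. Then $\theta$ acts trivially
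on $(S_1\otimes S_2\otimes S_3)^{\GL_2(K)}$.
\end{lemma}

\begin{proof}
By Mackey's formula, $R_i^{\bU'}$ is the sum of $\Pi_i$ and a module
parabolically induced from the diagonal torus. So the space in question is zero
unless each $\Pi_i=\Pi_{\chi_i}$ is cuspidal, and then $S_i\cong\Pi_i$. In that
case let $\nu$ be the number of sign choices with
$\chi_1^{\pm1}\chi_2^{\pm1}\chi_3^{\pm1}=1$. By the character table, the
dimension of the space is
\[
 \frac{(Q-1)^3-(Q^2-1)-\tfrac12Q(Q-1)\bigl((Q+1)\nu-8\bigr)}{Q(Q^2-1)}
 =1-\frac\nu2\le1 .
\]
The space is real and $\sigma$-stable, so $\sigma$ acts on it by $\pm1$.
\end{proof}

Put $R=R_1\otimes R_2\otimes R_3$, a representation of $\bG^3$, and
$\bW=\bW_1\otimes\bW_2\otimes\bW_3$. For $\xi,\eta\in K^3$ put
$R[\xi,\eta]=\bigotimes_iR_i[\xi_i,\eta_i]$. We write $z[\xi,\eta]$ for the
orthogonal projection of $z\in R$ to this space, and $\mathbf 1=(1,1,1)$. For
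$u\in(\Kx)^3$, the line $R[u,\mathbf 1]$ is spanned by
\[
 \bW_u=\bigotimes_i\diag(u_i,1,1)^{-1}\bW_i .
\]

\section{Hecke operators on the projective line}\label{sec:hecke}

\subsection{Framed bundles and forms}

Let $t_1=(1,0)$, $t_2=(0,1)$, $t_3=(1,1)$, regarded also as points of $\PP^1_K$.
The values of the linear binary forms at $t_1,t_2,t_3$ are exactly the triples
with sum zero. Forms of any fixed degree at least two take all triples of values.
For $u\in L$ choose a representative, and let $\ell_u$ be the linear form with
values $(u_1,u_2,u_3)$. We identify $u$ with the zero of $\ell_u$, so that
$L=\PP^1(K)\setminus\{t_1,t_2,t_3\}$.

A \emph{framed bundle} is a rank-three vector bundle $\cE$ on $\PP^1_K$ with
isomorphisms $\alpha_i\colon\cE|_{t_i}\to K^3$, each given up to a scalar. We
consider framed bundles up to isomorphism and up to twisting by line bundles. Let
$\cV$ be the space of $R$-valued functions $f$ on them such that
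\[
 f(\cE,g\alpha)=g\,f(\cE,\alpha)\qquad(g\in\bG^3),
\]
and such that $f$ is supported on finitely many bundles.

Every bundle is isomorphic to a unique
$\cE_a=\mathcal O(a_1)\oplus\mathcal O(a_2)\oplus\mathcal O(a_3)$ with
$a_1\ge a_2\ge a_3$. Evaluation at the $t_i$ gives $\cE_a$ a standard frame. We
write $f(a)$ for the value of $f$ there, so that $f(a+\mathbf 1)=f(a)$. A map
$\gamma\colon\cE_b\to\cE_a$ is a matrix of forms with $\deg\gamma_{ij}=a_i-b_j$.
Suppose that it is invertible at the three points, and put
$\gamma(t)=(\gamma(t_i))_i\in\bG^3$. Then, with the frame induced from $\cE_a$,
\begin{equation}\label{eq:image}
 f(\gamma\cE_b)=\gamma(t)f(b).
\end{equation}
Let $\Gamma_a=\mathrm{Aut}(\cE_a)/\Kx$, acting on $R$ through
$\gamma\mapsto\gamma(t)$. Then $\cV=\bigoplus_aR^{\Gamma_a}$, where $a$ runs over
the types with $a_3=0$. We use the inner product
\[
 \langle f,f'\rangle=\sum_a\frac{\langle f(a),f'(a)\rangle}{|\Gamma_a|}.
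\]
The degree of the bundle modulo $3$ gives an orthogonal decomposition
$\cV=\cV_0\oplus\cV_1\oplus\cV_2$.

For a closed point $x\notin\{t_1,t_2,t_3\}$ put
\[
 (h_xf)(\cE)=\sum_{\cE'}f(\cE'),
\]
where $\cE'$ runs over the subsheaves with $\cE/\cE'$ of length one and supported
at $x$. The adjoint $h_x^*$ is the corresponding sum over $\cE'\supset\cE$. These
are the standard generators of the spherical Hecke algebras of $\PGL_3$, so all
the operators $h_x$ and $h_x^*$ commute. The operator $h_x$ raises the degree by
$\deg x$.

Since the $t_i$ are defined over $\F_2$, the rule $(\sigma f)(a)=\sigma(f(a))$
defines an isometry of $\cV$. It satisfies $\sigma h_x\sigma^{-1}=h_{\sigma x}$.

Put $a^0=(2,1,0)$, and let $\Gamma^+$ be the group of unitriangular elements of
$\Gamma_{a^0}$. It fixes $\bW$, because its entries $\gamma_{12}$ and
$\gamma_{23}$ are linear forms. Let $P\in\cV_0$ be supported on $\cE_{a^0}$, with
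\[
 P(a^0)=\sum_{\gamma\in\Gamma_{a^0}}\gamma(t)\bW .
\]
Then $\sigma P=P$ and $\langle f,P\rangle=\langle f(a^0),\bW\rangle$. For a real
polynomial $h$ in the Hecke operators, define
\[
 \Phi(h)=Q^{-9}\langle hP,P\rangle .
\]

\subsection{Products of two and three operators}

\begin{proposition}[Orthonormality]\label{prop:orth}
Put $a^1=(1,1,0)$. For $u,w\in L$ and $f\in\cV$,
\[
 \langle f,h_u^*P\rangle=Q^2\langle f(a^1),\bW_u\rangle,
 \qquad \Phi(h_uh_w^*)=[u=w].
\]
\end{proposition}

\begin{proof}
We have $\langle f,h_u^*P\rangle=\sum_{\cE'}\langle f(\cE'),\bW\rangle$, where the
subsheaves $\cE'\subset\cE_{a^0}$ correspond to the planes in the fibre at $u$.
The summand is constant on orbits of $\Gamma^+$. There are three orbits, of sizes
$Q^2$, $Q$ and $1$. They are represented by the images of
\[
 \diag(\ell_u,1,1),\qquad\diag(1,\ell_u,1),\qquad\diag(1,1,\ell_u),
\]
which have types $(1,1,0)$, $(2,0,0)$ and $(2,1,-1)$. The vector $f(2,0,0)$ is
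invariant under $x_{12}(K)$ in each tensor factor separately, and $f(2,1,-1)$ is
likewise invariant under $x_{23}(K)$. Their translates by diagonal matrices are
therefore orthogonal to $\bW$. By \eqref{eq:image}, the first orbit gives the
first formula.

It follows that $h_u^*P$ is supported on $\cE_{a^1}$, with value
$Q^2\sum_{\gamma\in\Gamma_{a^1}}\gamma(t)\bW_u$. Hence
\[
 \langle h_u^*P,h_w^*P\rangle
 =Q^4\sum_{\gamma\in\Gamma_{a^1}}\langle\gamma(t)\bW_u,\bW_w\rangle .
\]
The group $\Gamma_{a^1}$ is the semidirect product of $\GL_2(K)$ and the group of
order $Q^4$ given by the linear forms $\gamma_{13},\gamma_{23}$. The latter fixes
$\bW_u$. An element of $\GL_2(K)$ contributes only if it preserves the character
$x_{13}(y)x_{23}(z)\mapsto\psi(z)$, so only if it has the form
$\smat{c&b\\0&1}$. Such an element sends $\bW_u$ to $\bW_{u/c}$, because
$u_1+u_2+u_3=0$. The sum is therefore $Q^5[u=w]$.
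\end{proof}

\begin{proposition}[The kernel as a triple product]\label{prop:triple}
For $u,v,w\in L$,
\[
 \Phi(h_uh_vh_w)=\cK(uvw)+Q\,[u=v=w].
\]
\end{proposition}

\begin{proof}
By \eqref{eq:image} and the definition of $P$,
\[
 Q^9\,\Phi(h_uh_vh_w)=\sum_\gamma\nu(\gamma)B(\gamma),
 \qquad B(\gamma)=\prod_{i=1}^3B_i(\gamma(t_i)).
\]
Here $\gamma$ runs over the maps $\cE_{(1,0,-1)}\to\cE_{(2,1,0)}$, modulo
scalars, with $\det\gamma\in\Kx\ell_u\ell_v\ell_w$. The weight $\nu(\gamma)$ is
the number of composition series of the cokernel whose successive quotients are
supported at $u,v,w$. We have $\deg\gamma_{ij}=j-i+1$. Thus $\gamma_{31}=0$, and
$\gamma_{21},\gamma_{32}$ are constants. The function $B$ is invariant under
$\Gamma^+$ on both sides.

\emph{Both constants are nonzero.} Normalise $\gamma_{21}=1$ and put
$\gamma_{32}=c$. Row and column operations from $\Gamma^+$ reduce $\gamma$ to
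\[
 \begin{pmatrix}0&0&c^{-1}\det\gamma\\1&0&0\\0&c&0\end{pmatrix}.
\]
The cokernel is cyclic, so $\nu(\gamma)=1$. This matrix conjugates $x_{12}(y)$ to
$x_{23}(y/c)$, so only $c=1$ contributes, by \eqref{eq:vanish}. For each
$\lambda\in\Kx$ there are $Q^{12}$ such $\gamma$ with determinant
$\lambda\ell_u\ell_v\ell_w$: the three linear and two quadratic entries are free,
and they determine $\gamma_{13}$. By Lemma~\ref{lem:induced}(3), the contribution
is
\[
 Q^{12}\sum_{\lambda\in\Kx}\prod_i\frac{\kappa_i(\lambda u_iv_iw_i)}Q=Q^9\cK(uvw).
\]

\emph{Exactly one constant is zero.} Then $\gamma(t_i)$ lies in the Bruhat cell
of a simple reflection. A monomial matrix in such a cell conjugates $x_{13}(K)$
onto $x_{12}(K)$ or $x_{23}(K)$. Hence $B(\gamma)=0$ by \eqref{eq:vanish}.

\emph{Both constants are zero.} By \eqref{eq:vanish}, $\gamma$ contributes only
if each $\gamma(t_i)$ has equal diagonal entries. Then
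$\gamma_{11}=\gamma_{22}=\gamma_{33}$, which forces $u=v=w$, and we normalise
these entries to $\ell_u$. On quadratic forms, the functional
$\varphi\mapsto\sum_i\varphi(t_i)/u_i$ is nonzero and kills the multiples of
$\ell_u$. So it is a nonzero multiple of evaluation at $u$. Let $x,y,z$ be the
values of $\gamma_{12},\gamma_{23},\gamma_{13}$ at a fixed vector representing
the point $u$. Then $B(\gamma)=\psi(c(x+y))$ for a fixed $c\ne0$, and each triple
$(x,y,z)$ arises from $Q^7$ matrices.

The cokernel has type $(3)$ if $xy\ne0$, type $(1,1,1)$ if $x=y=z=0$, and type
$(2,1)$ otherwise. The corresponding weights are $1$, $(Q+1)(Q^2+Q+1)$ and
$2Q+1$. Subtracting $2Q+1$ from all weights does not change the character sum.
So the contribution is
\[
 Q^7\bigl(-2Q\cdot Q+(Q^3+2Q^2)\bigr)=Q^{10}.\qedhere
\]
\end{proof}

\subsection{The part moved by \texorpdfstring{$\theta$}{theta}}

The space $\cV$ has infinite dimension. The next proposition shows that $\theta$
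moves only a finite-dimensional part of it, which will allow us to take traces.

\begin{proposition}\label{prop:moved}
The space $(\theta-1)\cV$ has finite dimension. If $f\in\cV_2$ is orthogonal to
$h_u^*P$ for all $u\in L$, then $\theta f=f$.
\end{proposition}

\begin{proof}
Let $y\in R^{\Gamma_a}$ and put $z=\theta y-y$, which also lies in
$R^{\Gamma_a}$. We show that $z=0$ if $a$ is not one of $(0,0,0)$, $(1,0,0)$,
$(1,1,0)$. We also show that $z=0$ if $a=(1,1,0)$ and $y\perp\bW_u$ for all
$u\in L$. By Proposition~\ref{prop:orth}, both assertions follow.

Call a triple in $K^3$ \emph{binary} if it is a scalar multiple of an element of
$\{0,1\}^3$. A triple with sum zero is either binary or represents a point of
$L$. We claim that
\begin{equation}\label{eq:binary}
 z[\xi,\eta]=0\qquad\text{if $\xi$ and $\eta$ are binary}.
\end{equation}
Indeed, the constant diagonal matrices fix $z$ and rescale $\xi$ and $\eta$
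independently. So we may assume $\xi,\eta\in\{0,1\}^3$. Then $\theta$ commutes
with the projection to $R[\xi,\eta]$, and it is trivial on that space by
Lemma~\ref{lem:induced}(2).

\emph{The case $a_1>a_2>a_3$.} Since $\deg\gamma_{13}\ge2$, the vector $z$ is
invariant under $x_{13}(K)$ in each factor. Hence $z=\sum z[\xi,\eta]$. The
entries $\gamma_{12}$ and $\gamma_{23}$ take all triples of values with sum zero,
so only $\xi,\eta\in K\mathbf 1$ occur. Now \eqref{eq:binary} gives $z=0$.

\emph{The case $a_1=a_2>a_3$.} Let $\bU'=x_{13}(K)x_{23}(K)$. We first show that
$z$ is invariant under $(\bU')^3$. This is clear if $a_2-a_3\ge2$.

Let $a=(1,1,0)$, and decompose $z$ under the abelian group $(\bU')^3$. Invariance
under the linear entries $\gamma_{13},\gamma_{23}$ shows that only characters of
the form $(\omega,\omega,\omega)$ occur. The group $\GL_2(K)\subset\Gamma_a$ is
transitive on the nontrivial characters $\omega$ of $\bU'$. So it suffices to
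show that the component $\sum_\xi z[\xi,\mathbf 1]$ vanishes. Invariance under
the constant matrices $x_{12}(c)$ leaves only triples $\xi$ with sum zero. The
binary ones are excluded by \eqref{eq:binary}. The others give the lines
$\R\bW_u$, which are permuted by $\theta$ and orthogonal to $y$. This proves the
invariance.

We now have $z=\sum_\xi z[\xi,0]$, and again only triples with sum zero occur. By
\eqref{eq:binary}, all their coordinates are nonzero. So averaging over
$x_{12}(K)$ in any one factor kills $z$. Since $z$ is invariant under the
diagonal action of $\GL_2(K)$, the same holds for every $\GL_2(K)$-conjugate of
$x_{12}(K)$. Therefore $z\in(S_1\otimes S_2\otimes S_3)^{\GL_2(K)}$, and
$\theta z=z$ by Lemma~\ref{lem:cuspidal}. But $z=(\theta-1)y$ is orthogonal to
every $\theta$-fixed vector, so $z=0$.

\emph{The case $a_2=a_3$ and $a_1-a_2\ge2$.} Here $z$ is invariant under
$x_{12}(K)x_{13}(K)$ in each factor. The argument of the preceding paragraph
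applies to $z=\sum_\eta z[0,\eta]$.
\end{proof}

\section{Comparing the twisted traces}\label{sec:traces}

\begin{theorem}[Trace identity]\label{thm:trace}
For each $v\in L$, the number
\[
 E_\tau(v)=\sum_{u\in L}\cK(v\cdot u\cdot\tau u)+Q\,[\tau v=v]
\]
is independent of $\tau\in\Sigma$.
\end{theorem}

We treat the generators first, and then the identity.

\subsection{Generators of the Galois group}

Let $\cA$ be the real unital algebra generated by all $h_x$ and $h_x^*$, modulo
the annihilator of $P$. This annihilator is graded and $\sigma$-stable. It is also
$*$-stable, because commutativity gives $\|h^*P\|=\|hP\|$. So
$\cA=\cA_0\oplus\cA_1\oplus\cA_2$ is a commutative algebra with commuting
automorphisms $\sigma$ and $*$. It carries the positive definite inner product
$(a,b)=\Phi(ab^*)$, and $\Phi(a^*)=\Phi(a)$.

By Proposition~\ref{prop:orth}, the $h_u$ with $u\in L$ are orthonormal in
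$\cA_1$. Applying Proposition~\ref{prop:moved} to $a^*P$ shows that
\begin{equation}\label{eq:complement}
 \theta a=a\qquad\text{if $a\in\cA_1$ is orthogonal to all $h_u$, $u\in L$}.
\end{equation}
The same proposition shows that $\cM=(\theta-1)\cA$ has finite dimension. We have
$\cA=\cA^\theta\oplus\cM$ and $\cA^\theta\cM\subseteq\cM$. So the ideal
$\cI=\cA\cM$ equals $\cM+\cM^2$, and it has finite dimension too. It is stable
under $\sigma$ and $*$.

The algebra $\cA$ is reduced. Indeed, $a^2=0$ gives $(aa^*,aa^*)=0$, hence
$aa^*=0$, hence $(a,a)=0$. Thus $\cI$ is a finite product of fields, and
\[
 \cI\otimes\C=\C^Y,
\]
where $Y$ is the set of homomorphisms $y\colon\cA\to\C$ that do not vanish on
$\cI$. A homomorphism fixed by $\theta$ vanishes on $\cM$. Therefore
\begin{equation}\label{eq:nofixed}
 \theta\text{ has no fixed point on }Y .
\end{equation}

For $\tau\in\Sigma$, let $\phi_\tau$ be the automorphism $a\mapsto\tau(a)^*$ of
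$\cA$.

\begin{lemma}\label{lem:trace}
For $\tau\in\Sigma$ and $v\in L$,
\[
 E_\tau(v)-E_\sigma(v)
 =\sum_{\substack{y\in Y\\ y\circ\phi_\tau=y}}y(h_v^*)
 -\sum_{\substack{y\in Y\\ y\circ\phi_\sigma=y}}y(h_v^*).
\]
\end{lemma}

\begin{proof}
Consider the linear map $\Lambda(a)=h_v^*\,(\phi_\tau(a)-\phi_\sigma(a))$. Since
$\tau$ is an odd power of $\sigma$, it vanishes on $\cA^\theta$ and takes values
in $\cI$. So it has finite rank, and its trace may be computed on $\C^Y$. There
it is a difference of two weighted permutation matrices, and its trace is the
right-hand side.

On the other hand, $\Lambda$ maps $\cA_d$ to $\cA_{-d-1}$, with indices modulo
$3$. So only $\cA_1$ contributes to the trace. By \eqref{eq:complement},
\[
 \tr\Lambda=\sum_{u\in L}(\Lambda h_u,h_u)
 =\sum_{u\in L}\bigl(\Phi(h_vh_uh_{\tau u})-\Phi(h_vh_uh_{\sigma u})\bigr).
\]
This is the left-hand side, by Proposition~\ref{prop:triple}.
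\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace} for generators]
Let $\tau$ be a generator. A point of $Y$ fixed by $\phi_\tau$ is fixed by
$\phi_\tau^2=\tau^2$, and hence by $\theta$. By \eqref{eq:nofixed}, both sums in
Lemma~\ref{lem:trace} are empty.
\end{proof}

\subsection{Odd degree: comparison with the identity}

Only part~(2) of Theorem~\ref{thm:main} needs this subsection. Let $X$ be the
curve $\PP^1_K\setminus\{t_1,t_2,t_3\}$. Fix an odd prime $\ell$ and an
isomorphism $\overline{\mathbb Q}_\ell\cong\C$. We use the following published
results.

\begin{result}\label{res:langlands}
\begin{enumerate}
\item A compactly supported automorphic function for $\PGL_3$ over a function
field is cuspidal if it is an eigenfunction of the spherical Hecke algebras
outside its level \cite[\S8]{VLafforgue}.
\item To a cuspidal automorphic representation of $\PGL_3$ unramified on $X$
there corresponds an irreducible rank-three $\ell$-adic local system on $X$ with
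trivial determinant. The correspondence is compatible with the local Langlands
correspondence at every place \cite[Th\'eor\`eme VI.9 and Corollaire VII.5]{LLafforgue}.
\item Suppose that an irreducible representation of $\GL_3(K((T)))$ has nonzero
vectors fixed by the first congruence subgroup. Then it has depth zero, and its
Bernstein component is determined by the cuspidal support of any irreducible
$\GL_3(K)$-submodule of these vectors \cite{MP,Morris}. Consequently its
Langlands parameter is tame, and that cuspidal support determines the
semisimplified restriction of the parameter to inertia.
\item The tame fundamental group of $X_{\overline K}$ is topologically generated
by generators $g_1,g_2,g_3$ of inertia groups at $t_1,t_2,t_3$ with
$g_1g_2g_3=1$ \cite[Expos\'e XIII]{SGA}.
\end{enumerate}
\end{result}

\begin{lemma}\label{lem:selfdual}
At most two points of $Y$ are fixed by $*$.
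\end{lemma}

\begin{proof}
Let $y$ be such a point, and let $e_y\in\C^Y$ be its idempotent. Then $e_yP$ is a
nonzero Hecke eigenfunction of finite support, with eigenvalues $y$. By
Result~\ref{res:langlands}(1), its coordinates are cusp forms of principal level
$t_1+t_2+t_3$. So there is a cuspidal representation with eigenvalues $y$ whose
congruence-fixed vectors at $t_i$ contain a constituent of $R_i$. Let $V_y$ be
the corresponding local system. It determines $y$. All constituents of $R_i$ have
the same cuspidal support. Hence $V_y$ is tame, and the eigenvalues of $g_i$ on
it do not depend on $y$.

Since $y(h_x)=y(h_x^*)$ for all $x$, the system $V_y$ is self-dual. It is
irreducible of odd rank with trivial determinant, so it takes values in
$\SO_3\cong\PGL_2$.

We claim that $V_y$ is geometrically irreducible. Otherwise, by Clifford's
theorem, it is geometrically a sum of three characters that are conjugate under
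Frobenius. By self-duality, one of them has order at most two. In characteristic
two a tame character of order at most two is unramified on
$\PP^1_{\overline K}$, and hence trivial. Then all three characters are trivial.
So $V_y$ has abelian image, which contradicts irreducibility.

Lift the images of $g_1,g_2$ to $A_1,A_2\in\SL_2$. The traces of $A_1$, $A_2$ and
$A_1A_2$ are prescribed up to sign, and the choice of lifts fixes the first two
signs. An irreducible pair in $\SL_2$ is determined up to conjugacy by these
three traces. So there are at most two possibilities for the geometric monodromy.
Its centraliser in $\SO_3$ is trivial, so each possibility extends in at most one
way to an $\SO_3$-valued local system on $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace} for $\tau=1$]
Here $m$ is odd, so $\theta$ has odd order. By \eqref{eq:nofixed}, each of its
orbits on $Y$ has at least three elements. The set of points fixed by $\phi_1=*$
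is a union of such orbits. It is therefore empty, by Lemma~\ref{lem:selfdual}.
Lemma~\ref{lem:trace} now gives $E_1(v)=E_\sigma(v)$.
\end{proof}

\section{Assembling the proof}\label{sec:assembly}

\begin{proof}[Proof of Theorem~\ref{thm:classes} and of Theorem~\ref{thm:main}(1)]
For a generator $\tau$, the condition $\tau v=v$ is equivalent to $\sigma v=v$.
So Proposition~\ref{prop:reduction} and Theorem~\ref{thm:trace} give
$T_\tau(v)=T_\sigma(v)$ for any three nontrivial characters. For the other
triples of basic functions we have $\cK=0$, and Proposition~\ref{prop:reduction}
suffices. Theorem~\ref{thm:classes} follows by trilinearity.

By Lemma~\ref{lem:fibres}, $\Delta_k$ is the preimage under $c_\tau$ of a subset
of $\mathcal C$ that depends only on $s$ and $n$. The parameter $k=s$ corresponds
to $\tau=\sigma$. Hence $N_k=N_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
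Let $m$ be odd. For an irreducible character $\pi$ of $G_0$ put
$\epsilon_\pi=\pi(\sn(1))$. The centraliser of an involution in $G_0$ has order
$r$. So column orthogonality and Lemma~\ref{lem:fibres} give
\[
 r\,\mathbf 1_{\Delta_k}=\sum_\pi\epsilon_\pi f_{\pi,\tau}.
\]
Put $F=\sum_\pi\epsilon_\pi f_{\pi,1}$. By Proposition~\ref{prop:reduction} and
Theorem~\ref{thm:trace}, the difference $T_\tau(v)-T_1(v)$ is
$Q[\sigma v\ne v]$ if all three characters are nontrivial, and zero otherwise.
Also $\sum_{\pi\ne1}\epsilon_\pi=(r/2-1)-r/2=-1$. Therefore
\[
 r^3N_k(v_1,v_2)
 =\sum_{v_1j_1+v_2j_2+v_3j_3=0}F(j_1)F(j_2)F(j_3)-Q\,[\sigma v\ne v].
\]
It remains to show that $F(j)$ is the number of $y\in K$ with $D(y)=j$.

Each $y\in K$ equals $z+z^{-1}$ for some $z\in\mu_{Q-1}\cup\mu_{Q+1}$, which is
unique up to inversion. Since $m$ is odd, $\gcd(r^2-1,Q\pm1)=r\pm1$. Hence $D$
has $r$ zeros in $K$, in agreement with $F(0)=\sum_\pi\epsilon_\pi^2=r$.

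Let $\pi\ne1$. As $\sigma$ is a power of $\theta$, it acts trivially on $\Pi^U$.
Averaging Result~\ref{res:shintani} over $U$ then shows that $\pi$ and $\Pi$ have
spaces of unipotent invariants of the same dimension. The value at $\sn(1)$ is
this dimension minus one, so $\epsilon_\pi=\tr\Pi(\sn(1))$. The representation
$\Pi_\chi$ is $\sigma$-stable exactly when $\chi^r=\chi^{\pm1}$, which here is
equivalent to $\chi^{r^2-1}=1$.

For $j\ne0$, the eigenvalues of $g_j$ have a ratio $x\ne1$ with $x+x^{-1}=j$. Let
$\mu$ be the one of the groups $\mu_{Q\pm1}$ that contains $x$. The character
table gives
\[
 F(j)=\sum_{\substack{\chi\in\widehat\mu\\ \chi^{r^2-1}=1}}\chi(x)
 =\bigl|\{z\in\mu:z^{r^2-1}=x\}\bigr|=\bigl|\{y\in K:D(y)=j\}\bigr|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Suppose first that $s=1$. We have $\delta_1(b)=b^2+b$, so $\Delta_1$ is the
kernel of the trace. No nonzero element of $\{0,1\}^3$ is proportional to $v$.
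Hence the three coordinate traces are independent on the plane \eqref{eq:line},
and $N_k=N_1=Q^2/8$.

Now let $1<s<n$ and $M=|\Delta_k|$. A constant triple solves \eqref{eq:line} for
every $v\in L$. A triple of distinct elements solves it for exactly one $v$, and
no other triple solves it. So the average of $N_k$ over $L$ is
\begin{equation}\label{eq:average}
 M+\frac{M(M-1)(M-2)}{Q-2}.
\end{equation}
If $N_k$ is constant, the odd number $E=Q/2-1$ must divide $M(M-1)(M-2)$. Note
that $Q\equiv2\pmod E$.

\emph{Odd $m$.} Lemma~\ref{lem:fibres} gives $M=Q/r$, so $E$ divides
$(r-1)(r-2)$. This is impossible, since $0<(r-1)(r-2)<r^3/2-1\le E$.

\emph{Even $m$.} By \cite[Theorem 5.6]{Bluher}, the polynomial $X^{2^k+1}+jX+j$
has no root for $r(Q-1)/(2r+2)$ values $j\in\Kx$, and $r+1$ roots for
$(Q-r^2)/(r^3-r)$ values. By Lemma~\ref{lem:fibres}, $M-1$ is the sum of these
two numbers. Their denominators are prime to $E$, because $r^2-1$ divides $Q-1$.
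With $r=2t$ we obtain
\[
 M-1\equiv\frac{(t-1)^2}{t(2t-1)}\pmod E .
\]
Thus $E=2^{m-1}t^m-1$ divides $(t-1)^2p(t)$, where $t\ge2$ is a power of two and
\[
 p(t)=(3t^2-3t+1)(t^2+t-1)=3t^4-5t^2+4t-1 .
\]
For $m\ge6$ this is impossible, since $0<(t-1)^2p(t)<3t^6<E$.

For $m=4$ we have $E=8t^4-1$, and $\gcd(E,t-1)$ divides $7$. Reducing $8p(t)$
modulo $E$ shows that $E$ divides $49(40t^2-32t+5)$. For $t\ge16$ this number is
smaller than $E$. For $t=2,4,8$ the quotient $E/\gcd(E,49)$ is $127$, $2047$,
$4681$, whereas $40t^2-32t+5$ is $101$, $517$, $2309$. So $m=4$ is impossible.

For $m=2$ we have $E=2t^2-1$, which is prime to $t-1$, and
$4p(t)\equiv16t-11\pmod E$. This leaves only $t=2$, that is, $(n,k)=(4,2)$.

\emph{The case $(n,k)=(4,2)$.} Let $\alpha^4=\alpha+1$. Then
$\Delta_2=\{0,\alpha^3,\alpha^5,\alpha^6,\alpha^9,\alpha^{10},\alpha^{12}\}$, and
the average \eqref{eq:average} is $22$. Exactly five $3$-subsets of $\Delta_2$
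lie on an affine $\F_4$-line. They are $\{0,\alpha^5,\alpha^{10}\}$,
$\{\alpha^3,\alpha^5,\alpha^9\}$, $\{\alpha^5,\alpha^6,\alpha^{12}\}$ and the
squares of the last two. So $N_2=7+3\cdot5=22$ at the two points of $L$ defined
over $\F_4$. The other twelve points form one orbit under squaring and coordinate
permutations, and these preserve $N_2$. Their common value is therefore $22$ as
well.
\end{proof}

\begin{remark}[Further consequences of the class form]
By Lemma~\ref{lem:fibres}, the number of $(x,y,z)\in K^3$ with
$v_1\delta_k(x)+v_2\delta_k(y)+(v_1+v_2)\delta_k(z)=0$ also depends on $k$ only
through $\gcd(k,n)$.

The class form gives more than \eqref{eq:NMV} when $\gcd(k,n)=1$. For
$i\in\{0,1,3\}$, let $Z_i$ be the set of $j\in\Kx$ for which $X^{2^k+1}+jX+j$ has
exactly $i$ roots in $K$. Then \eqref{eq:line} has exactly $2^{n-2}|Z_i|$
solutions in $\Delta_k\times\Delta_k\times Z_i$. Indeed, both numbers are
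independent of $k$ by Theorem~\ref{thm:classes}. For $k=1$ and fixed $z$, the two
trace conditions on $x$ and $y$ are independent.
\end{remark}

\end{document}
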